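\documentclass[11pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\def\e{\epsilon}
\def\Ord{{\cal O}}
\def\cm{{\cal M}}
\def\cI{{\cal I}}
\def\MSbar{\overline{\rm MS}}
\def\Li{\mathop{\rm Li}\nolimits}
\def\eqn#1{eq.~(\ref{#1})}

\begin{document}

\title{Four-Loop Logarithms in Small-Angle Bhabha Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the logarithms of the energy in the massless Bhabha amplitude
beyond three loops, at leading power in the scattering angle. At four loops we
obtain the complete dependence on $\ln(s/(-t))$ in terms of zeta values. At
every higher order we obtain the highest logarithm in the imaginary part. The
four-loop logarithm is the first to enter the virtual cross section, and it
carries an infrared pole that is not a sum over pairs of charges. The main
ingredient is the two-loop light-by-light kernel for two-photon exchange, which
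we find in closed form. It also gives the order $\alpha^3$ correction to the
intercept of the QED Pomeron.
\end{abstract}

\section{Introduction}

Electron-positron colliders normalize their cross sections to the rate for
Bhabha scattering. At high energies the events are counted at small angles,
where the rate is large and is dominated by QED. The virtual corrections are
now known through three loops for massless fermions. In this paper we go beyond
that order in the small-angle region. We determine the full dependence on
$\ln(s/(-t))$ of the four-loop amplitude, \eqn{FourLoop}, and the highest
logarithm in the imaginary part at any number of loops, \eqn{AllLoop}.

The two-loop massless amplitudes were computed by Bern, Dixon and
Ghinculov~\cite{BDG}. They have since been extended to higher orders in the
dimensional regulator~\cite{DaveTB} and to massive leptons~\cite{Massive}. At
three loops the four-quark amplitudes of QCD were obtained in
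ref.~\cite{Caola}, and the four-lepton amplitudes of QED in
ref.~\cite{ThreeLoop}. No four-loop amplitude for this process is available.

At small angles the low orders are described by a generalized eikonal
representation~\cite{AFKLMT,KLS}, in which the ratio to the tree amplitude is
independent of $s$. Logarithms of $s$ first appear at three loops, when two
exchanged photons are joined by a fermion loop. Cheng and Wu~\cite{ChengWu}, and
Frolov, Gribov and Lipatov~\cite{FGL}, summed towers of such loops and found the
intercept $1+11\pi\alpha^2/32$. For massless fermions their one-loop kernel is
conformally invariant, and it coincides with the abelian part of the
next-to-leading BFKL kernel~\cite{NLOBFKL,FFP}. A tower adds one logarithm for
every two loops, so this kernel is not enough to reach four loops. One also
needs its radiative correction, the running of the coupling at non-zero $t$, and
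the exchange of a third photon.

Two developments in QCD make these calculations tractable. One is Lipatov's
expansion in conformal partial waves~\cite{Lipatov}. The other is the conformal
map that turns high-energy evolution into soft radiation at wide
angles~\cite{Map}. The map reduces the two-loop kernel to the correlation
between the two charges in the decay of a polarized virtual photon. The
unpolarized correlation is given in ref.~\cite{QQC}. The kernel is also related
to the abelian part of the next-to-leading photon impact factor~\cite{Impact},
which we shall not use. For two-Reggeon exchange in QCD, the highest logarithms
of the amplitude were found to high orders in ref.~\cite{CGRV}. Those terms
involve the gluon self-coupling and vanish in QED.

The four-loop logarithm also bears on infrared divergences. In ref.~\cite{BDG}
the process-dependent term in Catani's formula~\cite{Catani} was found to be a
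sum of form factor terms over the pairs of charged legs. At four loops
light-by-light scattering allows a correction to this pattern, involving an
undetermined function of cross ratios~\cite{BecherNeubert}. Its logarithm in the
small-angle limit lies beyond the accuracy of the Regge analysis of
ref.~\cite{Falcioni}. We obtain it in \eqn{Pole}.

Our starting point is the standard factorization of QED amplitudes at high
energy~\cite{ChengWu,FGL,Balitsky}. We neglect all masses and all corrections of
relative order $t/s$. We do not compute the terms independent of $s$.

In the next section we identify the contributions that contain logarithms,
derive the kernel, and use it to build the amplitude. We then evaluate the
four- and five-loop coefficients and describe our checks. The last section lists
what remains to be done.

\section{The Small-Angle Amplitudes}

We consider the elastic scattering of two massless fermions whose charges have
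the product $\eta$, with $\eta=-1$ for Bhabha and $\eta=+1$ for M{\o}ller
scattering. There are $N_f$ massless flavors of unit charge. We take
$s\gg q^2\equiv-t$, so that annihilation diagrams are power suppressed, and
define $Y=\ln(s/q^2)$. We work in $4-2\e$ dimensions with ${\rm Tr}[1]=4$, and
$\alpha$ is the $\MSbar$ coupling at $\mu^2=q^2$.

The diagrams that fall apart when one photon is cut sum to the tree amplitude
times $F(t)^2/(1+\Pi(t))$, where $F$ is the Dirac form factor and $\Pi$ is the
vacuum polarization. We remove this factor to all orders in $\e$,
\begin{equation}
\cm=\cm^{(0)}\,\frac{F(t)^2}{1+\Pi(t)}\,R\,,\qquad
R=1+\sum_{L\ge1}\Bigl(\frac{\alpha}{\pi}\Bigr)^L R^{(L)} .
\end{equation}
The symbol $\simeq$ means equality up to terms independent of $Y$.

\subsection{General Structure of Logarithms}
\label{Structure}

The amplitude is the Fourier transform of $S(b)-1$ with respect to the impact
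parameter $b$. To obtain $S(b)$, one gives each charged constituent of the
projectile a phase $e^{\pm i\varphi(x)}$, where $x$ is its transverse position.
For a bare target of unit charge, $\varphi$ is the transform of
$-4\pi\alpha/k^2$, which is $\alpha\ln|x|^2$ in four dimensions. A logarithm of
$s$ arises when a group of constituents can lie at any rapidity between the
projectile and the target.

Photons receive no phase. A soft photon does not displace the charge that
emitted it, so its real and virtual contributions cancel. A hard photon does
displace it. As long as the state contains only one charge, however, the
displacement produces the same factor $F(t)$ for any number of exchanged
photons. Corrections to this rule begin at relative order $\alpha^2$~\cite{KLS}.

A logarithm therefore requires a fermion loop at intermediate rapidity. The loop
needs at least two photons on each side, because with a single photon on one
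side it is part of the form factor. By Furry's theorem the total number of
photons is even. Loops with six external photons cost a further factor of
$\alpha^2$ and will not be needed.

Let $P(x_1,x_2;x_+,x_-)$ be the number of pairs at $x_\pm$ emitted per unit
rapidity by a dipole at $x_1,x_2$. It is symmetric in $x_\pm$ to the order we
need. Each pair changes $S$ by $S\,[e^{i\varphi(x_+)-i\varphi(x_-)}-1]$. To
second order in $\varphi$, the average
$U(x_1,x_2)=\overline{(\varphi(x_1)-\varphi(x_2))^2}$ therefore obeys
\begin{equation}
\frac{\partial U}{\partial Y}=KU\equiv
\int d^2x_+\,d^2x_-\,P(x_1,x_2;x_+,x_-)\,U(x_+,x_-)\,.
\end{equation}

A tower of $n$ loops contributes $\alpha(N_f\alpha^2Y)^n$ to $R$. It is
imaginary, as is any two-photon exchange at this accuracy. There are four
corrections of relative order $\alpha$:
\begin{enumerate}
\item the factor $F(t)^2$, which we have removed;
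\item a photon exchanged inside one of the fermion loops;
\item vacuum polarization on one of the exchanged photons;
\item the exchange of a third photon, which gives a real contribution.
\end{enumerate}
A change of scale in $Y$, including the shift $Y\to Y-i\pi/2$ required by
crossing, is a correction of relative order $\alpha^2$. Thus $R^{(1)}$ and
$R^{(2)}$ are independent of $Y$, while $R^{(3)}$ and $R^{(4)}$ are linear in
$Y$. The list above exhausts the logarithmic terms at four loops.

\subsection{The Kernel through Two Loops}

The kernel is built from the correlator of four currents. With the external
photons undressed, this correlator is conformally invariant through relative
order $\alpha$~\cite{QQC}. We can therefore apply the map of ref.~\cite{Map},
which sends the transverse plane to the sphere of directions, and boosts to
dilatations. The dipole becomes a pair of lightlike Wilson lines. They emit a
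timelike photon of mass $M$, which decays into the pair, and $dY$ becomes $dM/M$.

The velocity of the photon is a point $(y,x)$ of hyperbolic space, with metric
$(dy^2+|dx|^2)/y^2$. In its rest frame the eikonal current is
$y\,\partial_ah/M$, where
\begin{equation}
h=\ln\frac{y^2+|x-x_1|^2}{y^2+|x-x_2|^2}\,.
\end{equation}
Hence
\begin{equation}
KU=\frac{4\pi\alpha}{(2\pi)^4}\int\frac{dy\,d^2x}{y}\;
\partial_ah\,\partial_bh\;T^{ab}[U]\,.
\label{KH3}
\end{equation}
Here $T^{ab}[U]$ is the decay tensor weighted by $U(x_+,x_-)$. At lowest order
$T^{ab}[1]=\frac23\alpha N_f\delta^{ab}$.

Let $n_\pm$ be the directions of the fermions in the rest frame, and $E_\pm$
their energies in units of $M/2$. Relative to the lowest-order tensor
$\delta^{ab}-n^an^b$, the decay with an extra photon has the
distribution~\cite{EGR}
\begin{equation}
\frac{\alpha}{2\pi}\,\frac{dE_+\,dE_-}{(1-E_+)(1-E_-)}
\sum_\pm E_\pm^2\,(\delta^{ab}-n_\pm^an_\pm^b)\,.
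\end{equation}
We integrate it at fixed $z=(1-n_+\!\cdot n_-)/2$, using
$E_-=(1-E_+)/(1-zE_+)$. The weight $U$ is infrared safe. The virtual correction
and all singularities lie at $z=1$, where the tensor has its lowest-order form,
so their sum is fixed by the total rate $1+3\alpha/4\pi$. This gives
\begin{align}
T^{ab}[U]&=\alpha N_f\int_0^1dz\,\rho(z)\,
\bigl\langle(\delta^{ab}-n_+^an_+^b)\,U\bigr\rangle\,,\nonumber\\
\rho(z)&=\Bigl(1+\frac{3\alpha}{4\pi}\Bigr)\delta(1-z)
+\frac{\alpha}{\pi}\biggl[\frac1{1-z}\int_0^1\frac{E^2\,dE}{1-zE}\biggr]_+ ,
\label{rho}
\end{align}
where the brackets $\langle\ \rangle$ average over orientations at fixed $z$.

By M\"obius invariance it suffices to act on
$U=|x_{12}|^{2\gamma}e^{ij\arg x_{12}}$, with $\gamma=\frac12+i\nu$ and $j$ even.
Since $T^{ab}$ has rank two, the eigenvalue vanishes unless $j=0,\pm2$. We write
it as
\begin{equation}
N_f\Bigl(\frac\alpha\pi\Bigr)^2X_j\,,\qquad
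X_j=X_j^{(0)}+\frac\alpha\pi X_j^{(1)}\,,\qquad X_{-2}=X_2\,.
\end{equation}
We shall use the abbreviations
\begin{gather}
p=\gamma(1-\gamma)\,,\qquad \sigma=\frac{\pi}{\sin\pi\gamma}\,,\qquad
\omega=\frac{\pi^2\cos\pi\gamma}{\sin^2\pi\gamma}\,,\qquad
\chi=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)\,,\nonumber\\
r=\frac{1-z}{z}\,,\qquad \Theta=r\frac{d}{dr}\,,\qquad
\Phi_\gamma(r)={}_2F_1(\gamma,1-\gamma;1;-r)\,.
\end{gather}

To perform the average, represent $n_+$ by a unit spinor $(u,-\bar v)$ and put
$u'=\sqrt{1-z}\,u+\sqrt z\,v$. Then $x_+-x_-=y\sqrt z/(uu')$ up to a sign, and
the transverse part of $n_+$ is $-2\bar u\bar v$. For Gaussian $u$ and $v$, the
moment of $|u|^{2m}|u'|^{2n}$ is
$\Gamma(1+m)\Gamma(1+n)\,{}_2F_1(-m,-n;1;1-z)$. Factors of $v$ are removed by
integration by parts. A moment of total degree $2k$ is converted to the unit
sphere by dividing by $\Gamma(k+2)$. With $\Xi=z^\gamma|uu'|^{-2\gamma}$ and
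${\cal B}=\Gamma(1-\gamma)^2/\Gamma(2-2\gamma)$, we find, first for
${\rm Re}\,\gamma<0$ and then by continuation,
\begin{gather}
\langle\Xi\rangle={\cal B}\,\Phi_\gamma\,,\qquad
\langle|uv|^2\,\Xi\rangle={\cal B}\,
\frac{(1-\gamma)^2-\Theta^2}{2(1-\gamma)(3-2\gamma)}\,\Phi_\gamma\,,\nonumber\\
\Bigl\langle|u|^2v^2\,\frac{\bar u'}{u'}\,\Xi\Bigr\rangle
={\cal B}\,\frac{p+\Theta+\Theta^2}{2\gamma(3-2\gamma)}\,\Phi_\gamma\,.
\label{Averages}
\end{gather}

The transverse Fourier transform of $h$ is
$-4\pi yK_1(ky)(e^{-ik\cdot x_1}-e^{-ik\cdot x_2})/k$. The remaining integrals
in \eqn{KH3} are then
\begin{equation*}
\int_0^\infty\!dy\,y^{2\gamma+1}K_0^2(y)
=\frac{2^{2\gamma-1}\Gamma(1+\gamma)^4}{\Gamma(2+2\gamma)}\,,\qquad
\int_0^\infty\!dk\,\frac{1-J_0(k)}{k^{2\gamma+1}}
=\frac{\Gamma(1-\gamma)}{2^{2\gamma+1}\gamma\,\Gamma(1+\gamma)}\,.
\end{equation*}
Replacing $K_0$ by $K_1$ multiplies the first by $1+1/\gamma$, and replacing
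$1-J_0$ by $J_2$ divides the second by the same factor. With
${\cal N}=\Gamma(1-\gamma)\Gamma(1+\gamma)^3/[\gamma\,\Gamma(2+2\gamma)]$ we
obtain
\begin{align}
X_0&={\cal N}\!\int\! dz\,\rho\,
\Bigl\langle\Bigl[4|uv|^2+\frac{1+\gamma}{\gamma}(1-2|uv|^2)\Bigr]\Xi\Bigr\rangle
=c\int\! dz\,\rho\,(2+3p+\Theta^2)\,\Phi_\gamma\,,\nonumber\\
X_2&=-{\cal N}\!\int\! dz\,\rho\,
\Bigl\langle|u|^2v^2\,\frac{\bar u'}{u'}\,\Xi\Bigr\rangle
=-\frac c2\int\! dz\,\rho\,(p+\Theta+\Theta^2)\,\Phi_\gamma\,,
\label{Xrho}
\end{align}
where $c=\omega/[(1-2\gamma)(1+2\gamma)(3-2\gamma)]$.

It remains to integrate over $z$. Define
\begin{equation}
g_k(r)=\int_0^1\frac{a^k\,da}{r+a}\,,\quad
H_k=\int_0^\infty\frac{dr}{r}\,g_k\,(\Phi_\gamma-1)\,,\quad
H=\int_0^\infty dr\,\frac{\Phi_\gamma-1}{r(1+r)}\,.
\end{equation}
The measure inside the plus distribution in \eqn{rho} is $(g_0-2g_1+g_2)\,dr/r$.
After integration by parts, it sends $\Phi_\gamma$, $\Theta\Phi_\gamma$ and
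$\Theta^2\Phi_\gamma$ to $H_0-2H_1+H_2$, $2H_1-2H_2$ and $4H_2-2H_1$,
respectively. We use the Legendre recurrence and Mehler's integral,
\begin{equation}
\Theta(\Phi_{\gamma+1}+\Phi_\gamma)=\gamma\,(\Phi_{\gamma+1}-\Phi_\gamma)\,,
\qquad
\int_0^\infty dr\,\frac{\Phi_\gamma(r)}{r+a}=\sigma\,\Phi_\gamma(a-1)\,.
\label{Legendre}
\end{equation}
One integration by parts in each case gives
\begin{equation*}
H(\gamma+1)-H(\gamma)=2\sigma-\frac2\gamma\,,\qquad
H_0(\gamma+1)-H_0(\gamma)=\frac{H(\gamma+1)+H(\gamma)}{\gamma}\,.
\end{equation*}
Both $H$ and $H_0$ are analytic for $-1<{\rm Re}\,\gamma<2$, are polynomially
bounded in ${\rm Im}\,\gamma$, and vanish at $\gamma=0$. These properties exclude
any periodic addition, so $H=\chi-\sigma$ and $H_0$ is as given below. For
$k=1,2$ we use $g_k=1/k-rg_{k-1}$, together with
$\sigma\int_0^1\Phi_\gamma(a-1)\,da=1/p$ and
$\sigma\int_0^1a\,\Phi_\gamma(a-1)\,da=1/[p(p+2)]$. Altogether,
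\begin{equation}
H_0=\frac{\sigma^2-\chi^2}{2}-\zeta_2\,,\qquad
H_1=\chi-\frac1p+1\,,\qquad
H_2=\frac\chi2-\frac1{p(p+2)}+\frac14\,.
\label{Hk}
\end{equation}
The eigenvalues are therefore
\begin{align}
X_0^{(0)}&=c\,(2+3p)\,,&
X_0^{(1)}&=c\,\Bigl[(2+3p)\,V-\frac{p}{p+2}\Bigr]\,,\nonumber\\
X_2^{(0)}&=-\frac c2\,p\,,&
X_2^{(1)}&=-\frac c2\,\Bigl[p\,V+\chi+\frac12-\frac2{p(p+2)}\Bigr]\,,
\label{Eigen}
\end{align}
with
\begin{equation}
V=\frac{\sigma^2-\chi^2}{2}-\frac32\chi-\zeta_2-1+\frac{2p+3}{p(p+2)}\,.
\end{equation}
At fixed coupling, the value at $\gamma=\frac12$, $j=0$ gives the Pomeron
intercept
\begin{equation}
1+\frac{11\pi}{32}N_f\,\alpha^2\Bigl[1+\frac\alpha\pi
\Bigl(\frac{57}{11}+\frac{\pi^2}{3}-6\ln2-8\ln^22\Bigr)\Bigr]\,.
\end{equation}

\subsection{Two-Photon Exchange to All Loop Orders}

For a target dipole at $x_1',x_2'$ the initial condition is $U=\alpha^2U_0$, with
$U_0=\ln^2|w|^2$ and $w=x_{11'}x_{22'}/(x_{12'}x_{21'})$. A single charge at the
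origin corresponds to $w=x_1/x_2$. The functions
${\cal E}_{\nu,j}=|\kappa|^{2\gamma}e^{ij\arg\kappa}$, where
$\kappa=x_{12}/(x_{10}x_{20})$, obey the completeness relation~\cite{Lipatov}
\begin{equation*}
|x_{12}|^4\delta^2(x_{11'})\,\delta^2(x_{22'})=
\sum_j\int d\nu\,\frac{\nu^2+j^2/4}{\pi^4}\,Z_{\nu,j}\,,\quad
Z_{\nu,j}=\int d^2x_0\,{\cal E}_{\nu,j}(x_1,x_2)\,{\cal E}^*_{\nu,j}(x_1',x_2')\,.
\end{equation*}
The operator $|x_{12}|^4\partial_1\bar\partial_1\partial_2\bar\partial_2$ has the
eigenvalue $[\nu^2+(j+1)^2/4][\nu^2+(j-1)^2/4]$. It maps $U_0$ to $4\pi^2$ times
the even-$j$ part of this relation. After $n$ iterations of the one-loop kernel
we thus have
\begin{equation}
U_n(w)=\frac4{\pi^2}\sum_{j=0,\pm2}\int_{-\infty}^\infty d\nu\,
W_j\,\bigl(X_j^{(0)}\bigr)^nZ_{\nu,j}(w)\,,\quad
W_0=\frac{\nu^2}{p^2}\,,\quad W_{\pm2}=\frac{\nu^2+1}{p(p+2)}\,.
\label{Un}
\end{equation}

As $w\to0$ the points approach each other in pairs. A pair with separation $b$
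contributes to $Z_{\nu,j}$ through
\begin{equation*}
\int_{|x|<x_{\rm max}}\frac{d^2x}{\pi}\,
\frac{e^{ij[\arg(x-b)-\arg x]}}{|x|^{2\gamma}|x-b|^{2-2\gamma}}
\to\ln\frac{x_{\rm max}^2}{|b|^2}+\chi_j\,,\qquad
\chi_0=\chi\,,\quad\chi_{\pm2}=\chi-\frac1p\,.
\end{equation*}
Hence $Z_{\nu,j}\to\pi\,[\,-\ln|w|^2+2\chi_j]$ and
$U_n\to-2A_n\ln|w|^2+2\hat A_n$, where
\begin{equation}
A_n=\frac2\pi\sum_j\int d\nu\,W_j\bigl(X_j^{(0)}\bigr)^n,\qquad
\hat A_n=\frac4\pi\sum_j\int d\nu\,W_j\bigl(X_j^{(0)}\bigr)^n\chi_j\,.
\label{An}
\end{equation}
The behavior at infinity follows from the symmetry $w\to1/w$.

We now pass to the photon momenta $k_1,k_2$. The Fourier transform takes each
mode $|w|^{2i\beta}e^{im\arg w}$ into the same mode of $w=-\bar k_2/\bar k_1$,
multiplied by $16\pi^2(\beta^2+m^2/4)/(k_1^2k_2^2)$. The correlator of two phases
is therefore $(4\pi\alpha)^2\Psi_n/(k_1^2k_2^2)$, with
\begin{equation}
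\Psi_n=\tfrac12|w|^2\partial_w\partial_{\bar w}U_n\,,\qquad\Psi_0=1\,.
\end{equation}
For $n\ge1$, $\Psi_n$ vanishes as a power when either photon is soft, by the gauge
invariance of the loop. It is only logarithmically singular at $w=1$. The
integrals below thus converge in four dimensions.

At fixed $q=k_1+k_2$ we have $d^2k_1/(k_1^2k_2^2)=d^2w/(q^2|w|^2)$. The term
$-\frac12\overline{\varphi(b)^2}$ in $S(b)$ then contributes
$-i\eta\alpha\,(1,\Psi_n)$ to $R$, times $(N_f\alpha^2Y/\pi^2)^n/n!$, where
\begin{equation}
(\Psi,\Psi')=\frac1{2\pi}\int\frac{d^2w}{|w|^2}\,\Psi\,\Psi'\,.
\end{equation}
Green's theorem gives $(1,\Psi_n)=A_n$.

The two-loop kernel is included by expanding $X_j^n$ in $A_n$, which gives
$(\alpha/\pi)B_n$ with
\begin{equation}
B_n=\frac{2n}\pi\sum_j\int d\nu\,W_j\bigl(X_j^{(0)}\bigr)^{n-1}X_j^{(1)}\,.
\end{equation}
Vacuum polarization multiplies each of the $2n+2$ exchanged photons by
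$1+(N_f\alpha/3\pi)[\ln(k^2/q^2)-\frac53]$, and one factor at $k=q$ is removed in
the definition of $R$. For each pair of photons the logarithms add up to
$\Lambda=\ln(|w|^2/|1-w|^4)$. The ladder is symmetric between projectile and
target, so the sum over all pairs is
\begin{equation}
C_n=\sum_{m=0}^n(\Psi_m,\Lambda\Psi_{n-m})\,.
\end{equation}
For $n=1$ we may use Green's theorem again. Since $\Lambda$ is harmonic away from
$w=0,1,\infty$, and $U_1(1)=0$, it gives $C_1=2\hat A_1$.

Collecting these terms, we obtain for every $n\ge1$, at $\e=0$,
\begin{align}
R^{(2n+1)}&=-i\pi\eta\,\frac{(N_fY)^n}{n!}\,A_n+\Ord(Y^{n-1})\,,\nonumber\\
{\rm Im}\,R^{(2n+2)}&=-\pi\eta\,\frac{(N_fY)^n}{n!}
\Bigl[B_n+N_f\Bigl(\frac{C_n}3-\frac{5(2n+1)}9A_n\Bigr)\Bigr]+\Ord(Y^{n-1})\,.
\label{AllLoop}
\end{align}

\subsection{The Three-Loop Logarithm through $\Ord(\e)$}
\label{EpsSection}

A third photon brings the infrared pole of the Coulomb phase. The real part at
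four loops therefore requires one more order in $\e$ in
\begin{equation}
R^{(3)}\simeq-i\pi\eta\,N_fY\,A_1(\e)\,.
\end{equation}
Let $D=2-2\e$, and write each of the four photon propagators as
$(k^2)^{-D/2}(k^2)^{-\e}$. To first order in $\e$, the second factors insert the
same logarithms as the running coupling did, so that
\begin{equation}
A_1(\e)=A_{\rm conf}-\e\,C_1+\Ord(\e^2)\,.
\label{Aeps}
\end{equation}
Here $A_{\rm conf}$ is computed with the propagators $(k^2)^{-D/2}$. These are
conformally invariant, as is the free fermion loop, so the map of
ref.~\cite{Map} applies for any $D$.

With these propagators the phase is $\varphi=\lambda\ln|x|$, where
$\lambda=e^2\Omega_D/(2\pi)^D$ and $\Omega_D$ is the area of the unit sphere in
$D$ dimensions. In the $\MSbar$ scheme $\lambda=2\alpha\,[1+\Ord(\e^2)]$. The
density of pairs around a charge at the origin is the square of the tree-level
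soft-pair current~\cite{CataniGrazzini}, with $M^{-4}$ replaced by $M^{-2D}$. Let
$\xi$ be the light-cone momentum fraction of the fermion, and
$\Delta=\xi x_+^2+(1-\xi)x_-^2$. Then
\begin{align}
P&=\frac{N_f\lambda^2}{2\pi^2\Omega_D^2\,|x_+-x_-|^{2D}}\int_0^1d\xi\,
\biggl[\frac{(x_+-x_-)^2}{\Delta}
-\frac{\xi(1-\xi)(x_+^2-x_-^2)^2}{\Delta^2}\biggr]\nonumber\\
&=\frac{N_f\lambda^2}{\pi^2\Omega_D^2\,|x_+-x_-|^{2D}}
\Bigl(1-\frac{\tau\cos\theta}{\sinh\tau}\Bigr)\,,
\end{align}
where $\tau=\ln|x_+/x_-|$ and $\theta$ is the angle between $x_+$ and $x_-$.

The pair contributes $-\frac12Y\int P\,[\varphi(x_+-b)-\varphi(x_--b)]^2$ to
$S(b)$. By scale invariance this depends on $b$ through $\ln|b|$, and the
coefficient comes from the region $|x_\pm|\gg|b|$. Dividing by the tree term
$i\eta\lambda\ln|b|$ gives
\begin{equation}
A_{\rm conf}=4\int_{-\infty}^\infty d\tau\,\tau^2
\biggl\langle\frac{1-\tau\cos\theta/\sinh\tau}
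{(2\cosh\tau-2\cos\theta)^D}\biggr\rangle_\theta .
\end{equation}
For $\tau>0$ the angular averages with numerators $1$ and $\cos\theta$ are
$2\cosh\tau/(2\sinh\tau)^{D+1}$ and $2/(2\sinh\tau)^{D+1}$. Integrating by parts,
we find
\begin{align}
A_{\rm conf}&=2\int_0^\infty d\tau\,\frac{\tau^2(2\sinh\tau)^{2\e}}{\sinh^3\tau}
\Bigl(\cosh\tau-\frac{\tau}{\sinh\tau}\Bigr)
=\frac{2D}{D+1}\,I_3-\frac{8\e}{D(D+1)}\,I_1\,,\nonumber\\
I_k&=\int_0^\infty d\tau\,\frac{\tau^k(2\sinh\tau)^{2\e}}{\sinh^2\tau}\,.
\end{align}
The expansions are $I_1=1/(2\e)+1+\Ord(\e)$ and
$I_3=\frac32\zeta_3+\e\,(\frac94\zeta_4+3\zeta_3)+\Ord(\e^2)$. Thus
\begin{equation}
A_{\rm conf}=2\zeta_3-\frac23
+\e\,\Bigl(3\zeta_4+\frac{10}3\zeta_3-\frac{22}9\Bigr)+\Ord(\e^2)\,.
\label{Aconf}
\end{equation}

\subsection{Four- and Five-Loop Contributions to the Amplitudes}

\subsubsection{The coefficients}

The spectral integrals for $n=1$ are conveniently written in terms of
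\begin{equation}
\cI[f]=\int_{-\infty}^\infty d\nu\,\nu\tanh(\pi\nu)\,\sigma f
=2\int_{{\rm Re}\,\gamma=1/2}\frac{d\gamma}{2\pi i}\,
(\gamma-\tfrac12)\,\omega f\,.
\end{equation}
From eqs.~(\ref{Xrho}) and (\ref{An}), we have
$A_1+(\alpha/\pi)B_1=\int dz\,\rho(z)\,a(z)$, where
\begin{equation}
a(z)=\frac14\,\cI\biggl[\biggl(\frac{2+3p+\Theta^2}{p^2(p+\frac34)}
-\frac{p+\Theta+\Theta^2}{p(p+2)(p-\frac14)}\biggr)\Phi_\gamma\biggr]\,.
\end{equation}
Define $G_k=\cI[\Phi_\gamma/(p+k)]$ and $G_{00}=\cI[\Phi_\gamma/p^2]$. Partial
fractions give
\begin{align}
4a={}&\tfrac83G_{00}+\tfrac49(G_0+G_2)
+\Theta^2\bigl(\tfrac43G_{00}-\tfrac{16}9G_0\bigr)
+(\Theta+\Theta^2)\bigl(2G_0-\tfrac29G_2\bigr)\nonumber\\
&+\tfrac{16}9(\Theta+\tfrac12)
\bigl[(\Theta-\tfrac12)G_{3/4}-(\Theta+\tfrac12)G_{-1/4}\bigr]\,.
\label{Partial}
\end{align}
The Mehler--Fock inversion of \eqn{Legendre} gives $\cI[\Phi_\gamma]=z$, and $p$
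is the eigenvalue of $-\partial_r\,r(1+r)\,\partial_r$ on $\Phi_\gamma$. Each $G$
therefore solves an inhomogeneous Legendre equation. With $\ell=-\ln z$, the
solutions that are regular at $z=1$ and vanish at $z=0$ are
\begin{equation}
G_0=\zeta_2-\Li_2(1-z)\,,\quad
G_2=\Bigl(1-\frac2z\Bigr)G_0+2\ell+2\,,\quad
\frac{dG_{00}}{dz}=\frac{G_0}z+\frac{\ell^2}{2(1-z)}\,.
\end{equation}

For the last line of \eqn{Partial}, let $f$ and $\tilde f$ be symmetric under
$\gamma\to1-\gamma$. We use this symmetry, shift $\gamma\to\gamma+1$ in the first
term, and move the contour back across $\gamma=0$. The result is
\begin{equation}
\cI\biggl[\frac{f}{p+\frac34}-\frac{\tilde f}{p-\frac14}\biggr]
=2\int\frac{d\gamma}{2\pi i}\,\omega\,
\frac{f(\gamma+1)+\tilde f(\gamma)}{\gamma-\frac12}
-2\mathop{\rm Res}_{\gamma=0}\frac{\omega f(\gamma+1)}{\gamma-\frac12}\,.
\label{Shift}
\end{equation}
Take $f=(\Theta-\frac12)\Phi_\gamma$ and $\tilde f=(\Theta+\frac12)\Phi_\gamma$.
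By \eqn{Legendre} the integrand is $\omega(\Phi_{\gamma+1}-\Phi_\gamma)$. Now
$\omega\Phi_\gamma$ integrates to zero by antisymmetry, so the integral is the
residue of $\omega\Phi_{\gamma+1}$ at $\gamma=0$, which is $\ell$. The second
residue is $\ell+2z$. The square bracket in \eqn{Partial} thus equals $-4z$, and
\begin{equation}
a(z)=\tfrac23G_{00}+\tfrac13z(1-z)\bigl(\tfrac12\ell^2-G_0\bigr)
-\tfrac13z\ell+z-\tfrac53z^2\,.
\end{equation}
Since $G_{00}(1)=3\zeta_3$, we obtain
\begin{equation}
A_1=a(1)=2\zeta_3-\frac23\,.
\label{A1}
\end{equation}

For $B_1$ we use the moments $m_n[G]=\int_0^1z^n\,dG$ and the harmonic sums
$S_k=S_k(n)=\sum_{i=1}^ni^{-k}$. For $n\ge1$,
\begin{align}
m_n[G_0]&=\zeta_2-S_2\,,\qquad
m_n[G_{00}]=\frac{S_2}n+\zeta_3-S_3\,,\nonumber\\
m_n[G_2]&=S_2-\zeta_2-\frac2{n^2}-\frac2n+\frac{2S_2(n-1)}{n-1}\,,\\
m_n[a]&=\frac23(\zeta_3-S_3)
+\frac{S_2}3\Bigl(\frac2n-\frac1{n+1}+\frac2{n+2}\Bigr)
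+\frac{2}{3(n+1)}-\frac8{3(n+2)}\,,\nonumber
\end{align}
where $S_2(k)/k$ is read as $2\zeta_3$ at $k=0$. Expanding \eqn{rho} in powers of
$z$ and integrating by parts gives
\begin{equation}
B_1=\frac34A_1-\sum_{n\ge1}
\Bigl(\frac{S_1}n-\frac1{n+1}-\frac1{2(n+2)}\Bigr)m_n[a]\,.
\end{equation}
The sums of weight five are the known Euler sums~\cite{Euler}
$\sum S_1S_2/n^2=\zeta_5+\zeta_2\zeta_3$ and
$\sum S_1(\zeta_3-S_3)/n=2\zeta_2\zeta_3-\frac72\zeta_5$. The rest reduce by
partial summation to sums of weight four or less, and we find
\begin{gather*}
\sum_{n\ge1}\frac{S_1\,m_n[a]}n
=2\zeta_2\zeta_3-\frac53\zeta_5+\frac23\zeta_3-\frac23\zeta_2-\frac53\,,\\
\sum_{n\ge1}\frac{m_n[a]}{n+1}=\frac7{12}\zeta_4+\frac43\zeta_2-\frac83\,,\qquad
\sum_{n\ge1}\frac{m_n[a]}{n+2}=\frac43\zeta_4-\frac{14}3\zeta_2+\frac{19}3\,.
\end{gather*}
Therefore
\begin{equation}
B_1=\frac53\zeta_5-2\zeta_2\zeta_3+\frac54\zeta_4+\frac56\zeta_3
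-\frac13\zeta_2+\frac53\,.
\end{equation}

The running coupling term, $C_1=2\hat A_1$, is
\begin{equation*}
C_1=\frac83\,\cI\Bigl[\frac\chi{p^2}\Bigr]
+\frac49\,\cI\Bigl[\frac\chi p+\frac{\chi_2}{p+2}\Bigr]
-\frac49\,\cI\Bigl[\frac\chi{p+\frac34}+\frac{\chi_2}{p-\frac14}\Bigr]\,.
\end{equation*}
The last integral is $4\zeta_2-16$, by \eqn{Shift} with $f=\chi$ and
$\tilde f=-\chi_2$. For the others, $\chi_2=H_1-1$ implies that
$\cI[\chi_2f]=-\sum_{n\ge0}m_n[G]/(n+1)$, where $G=\cI[f\Phi_\gamma]$. This gives
\begin{equation*}
\cI\Bigl[\frac{\chi_2}p\Bigr]=-2\zeta_3\,,\qquad
\cI\Bigl[\frac{\chi_2}{p^2}\Bigr]=-3\zeta_3-\frac54\zeta_4\,,\qquad
\cI\Bigl[\frac{\chi_2}{p+2}\Bigr]=\zeta_2-\zeta_3-1\,.
\end{equation*}
We also need $\cI[1/p^2]=3\zeta_3$ and $\cI[1/p^3]=\frac{21}4\zeta_4+3\zeta_3$,
which follow by summing residues. Then $\cI[\chi/p]=\zeta_3$,
$\cI[\chi/p^2]=4\zeta_4$, and
\begin{equation}
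C_1=\frac{32}3\zeta_4-\frac43\zeta_2+\frac{20}3\,.
\end{equation}

At five loops we need $A_2$. After partial fractions and use of the symmetry
$\gamma\to1-\gamma$, it equals $-\frac1{16}\int\omega^2f\,d\gamma/(2\pi i)$ with
\begin{equation*}
f=\frac{128}{9\gamma^2}+\frac{896}{27\gamma}-\frac{32}{135(\gamma+1)}
-\frac{272}{135(\gamma+\frac12)}
+\frac1{18}\biggl[\frac1{(\gamma+\frac12)^2}-\frac1{(\gamma-\frac12)^2}\biggr]\,.
\end{equation*}
We close the contour to the right. The residue at each positive integer is
$\frac16f'''-2\zeta_2f'$, and the sum gives
\begin{equation}
A_2=\frac{32}9(\zeta_2\zeta_3-\zeta_5)+\frac{1112}{135}\zeta_4
+\frac{25}{27}\zeta_2-\frac{214}{135}\,.
\label{A2}
\end{equation}

\subsubsection{Bhabha scattering}

Finally we add the third photon. At four loops it cannot attach to the fermion
loop, by Furry's theorem. Its contribution to $S(b)$ is therefore the product of
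the tree term and the three-loop logarithm. The transform of $(q^2)^{-1-n\e}$ is
$(4\pi)^{\e-1}f_n\,(b^2/4)^{(n+1)\e}$, with $f_n=\Gamma(-(n+1)\e)/\Gamma(1+n\e)$.
Transforming the products back to momentum space gives
\begin{equation*}
R^{(1)}=-i\pi\eta\,e^{\e\gamma_E}\frac{f_0^2}{2f_1}
=\frac{i\pi\eta}\e+\Ord(\e)\,,\qquad
{\rm Re}\,R^{(4)}\simeq-i\pi\eta\,e^{\e\gamma_E}\frac{f_0f_3}{f_4}\,R^{(3)}
\simeq\frac{5\pi^2}{4\e}N_fYA_1(\e)\,,
\end{equation*}
up to $\Ord(\e)$. We combine this with eqs.~(\ref{AllLoop}), (\ref{Aeps}) and
(\ref{Aconf}), and set $\eta=-1$. The three-loop logarithm is
\begin{equation}
R^{(3)}\simeq i\pi N_fY\Bigl[2\zeta_3-\frac23
+\e\Bigl(-\frac{23}3\zeta_4+\frac{10}3\zeta_3+\frac43\zeta_2-\frac{82}9\Bigr)
+\Ord(\e^2)\Bigr]\,.
\label{ThreeLoopLog}
\end{equation}
The complete four-loop logarithm is
\begin{align}
R^{(4)}\simeq{}&\frac{5\pi^2}2N_fY\Bigl[\frac1\e\Bigl(\zeta_3-\frac13\Bigr)
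-\frac{23}6\zeta_4+\frac53\zeta_3+\frac23\zeta_2-\frac{41}9\Bigr]\nonumber\\
&+i\pi N_fY\Bigl[\frac53\zeta_5-2\zeta_2\zeta_3+\frac54\zeta_4+\frac56\zeta_3
-\frac13\zeta_2+\frac53\Bigr]\nonumber\\
&+i\pi N_f^2Y\Bigl[\frac{32}9\zeta_4-\frac{10}3\zeta_3-\frac49\zeta_2
+\frac{10}3\Bigr]+\Ord(\e)\,.
\label{FourLoop}
\end{align}
At five loops the highest logarithm is $R^{(5)}=\frac12i\pi N_f^2A_2Y^2+\Ord(Y)$,
with $A_2$ given in \eqn{A2}. These terms are the same for all
helicity-conserving amplitudes. For M{\o}ller scattering the imaginary parts
change sign.

The virtual cross section, divided by that for dressed one-photon exchange, is
$|R|^2$. It is independent of $s$ through three loops. At four loops the
logarithm comes from $2\,{\rm Re}\,[R^{(4)}+R^{(1)*}R^{(3)}]$, and
\begin{equation}
|R|^2\simeq\Bigl(\frac\alpha\pi\Bigr)^4\pi^2N_fY
\Bigl[\frac1\e\Bigl(\zeta_3-\frac13\Bigr)
-\frac{23}6\zeta_4+\frac53\zeta_3+\frac23\zeta_2-\frac{41}9\Bigr]
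+\Ord(\alpha^5)\,.
\end{equation}

If the infrared divergences were a sum of form factor terms over pairs of legs,
the only poles left in $\ln R$ would be those of the Coulomb phase, which does
not depend on $s$. We find instead
\begin{equation}
\ln R\,\Big|_{\rm poles}\simeq\Bigl(\frac\alpha\pi\Bigr)^4
\frac{\pi^2N_f}{2\e}\Bigl(\zeta_3-\frac13\Bigr)\ln\frac{s}{-t}+\Ord(\alpha^5)\,.
\label{Pole}
\end{equation}

\subsection{Checks on the Result}

The one-loop eigenvalues in \eqn{Eigen} agree with the abelian part of the
next-to-leading BFKL eigenvalue~\cite{NLOBFKL}. They reproduce the intercept of
refs.~\cite{ChengWu,FGL}.

The two-loop eigenvalue can be compared with the three-loop splitting functions.
Near $\gamma=0$, \eqn{Eigen} gives
\begin{equation}
X_0=\frac2{3\gamma^2}\Bigl(1+\frac{3\alpha}{4\pi}\Bigr)
+\frac1\gamma\Bigl[\frac{13}9
+\frac\alpha\pi\Bigl(\frac{11}6-\frac43\zeta_3\Bigr)\Bigr]+\Ord(1)\,.
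\end{equation}
The characteristic equation of the singlet evolution matrix identifies the
residue of the simple pole with the coefficient of $1/x$ in its trace,
$P_{\rm ps}+P_{gg}$. In an expansion in $\alpha_s/4\pi$, the abelian terms linear
in $n_f$ are~\cite{VMV}
\begin{equation*}
C_Fn_f\Bigl(\frac{80}9+\frac83\Bigr)\,,\qquad
C_F^2n_f\Bigl[\Bigl(\frac{220}3-64\zeta_3\Bigr)
-\Bigl(\frac{44}3-\frac{64}3\zeta_3\Bigr)\Bigr]
\end{equation*}
at two and three loops. With $C_F\to1$ and $n_f\to2N_f$ they become
$16N_f\cdot\frac{13}9$ and $64N_f(\frac{11}6-\frac43\zeta_3)$, in agreement with
our result.

The poles at $p=-\frac34$ and $p=\frac14$ in the spectral integrals are spurious.
Their cancellation requires $X_0(\frac32)=X_2(\frac12)$, which \eqn{Eigen}
satisfies at both orders. This ties the $j=2$ eigenvalue to the $j=0$ one.

The constant $A_1$ was obtained in two ways, from the partial waves in \eqn{A1}
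and from the pair density in \eqn{Aconf}. Their agreement tests the normalization
of \eqn{Un}.

The two-loop photonic remainder of ref.~\cite{BDG} does contain small-angle
logarithms, namely $2\pi^2(3Y-Y^2)$ times the squared tree amplitude. They are
consistent with sect.~\ref{Structure}, because they come from the subtraction.
The energy scale in Catani's operator leaves an imaginary part $\pm\pi(2Y-3)$ in
the one-loop remainder. The term $-\frac12\pi^2(2Y-3)^2$ in half the square of
that remainder accounts for both logarithms.

\section{Conclusions}

We have obtained the complete energy dependence of the four-loop massless Bhabha
amplitude at small angles, and the highest logarithm of its imaginary part at
every higher order. The four-loop result shows where the virtual cross section
first acquires a logarithm of the energy. It also fixes the small-angle logarithm
in the first departure of the infrared divergences from a sum over pairs of
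charges. Any future four-loop calculation at general angles must reproduce
\eqn{FourLoop}. The $\Ord(\e^0)$ term of \eqn{ThreeLoopLog} should be contained in
the results of ref.~\cite{ThreeLoop}, but we have not made that comparison.

The following pieces are not determined by our calculation:
\begin{itemize}
\item the four-loop terms that are independent of $s$ or suppressed by $t/s$;
\item the finite real part at six and higher even loop orders, which contains the
same power of $Y$ as \eqn{AllLoop} and involves interactions among three
exchanged photons;
\item the real emission that must be added to cancel the poles, and the
logarithms of the electron mass.
\end{itemize}
The second of these needs no new kernel in four dimensions, since the photons
interact in pairs through \eqn{Eigen}. The method used for the kernel should also
extend to the next order, where its input would be the polarized charge
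correlations in photon decay at order $\alpha^2$.

\end{document}
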